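\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
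\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\holim}{holim}

\title[Higher formal neighbourhoods]{Derived geometry of the higher formal neighbourhoods of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the derived self-intersection of an arbitrary closed subscheme as a limit of complexes of principal parts. For thickenings of any order of a smooth scheme in characteristic zero, we decide when it is formal and when an HKR isomorphism exists. For a regular immersion in characteristic zero, its truncation in degrees $\geq -n$ depends only on the neighbourhood of order $\lceil n/2\rceil$, and this order is optimal.
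\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth scheme over a field $\kk$ of characteristic zero, with diagonal $\delta$. The geometric form of the Hochschild--Kostant--Rosenberg (HKR) theorem \cite{HKR,Ye} is an isomorphism
\[
\LL\delta^*\delta_*\cO_X\simeq\bigoplus_{n\geq0}\Omega^n_X[n].
\]
For other closed immersions the corresponding complex need not be \emph{formal}, that is, isomorphic to the sum of its shifted homology sheaves. Arinkin and C\u{a}ld\u{a}raru found the obstruction.

\begin{known}[\cite{AC}]\label{A}
Let $i\colon X\hookrightarrow Y$ be a closed immersion of smooth schemes. Then $\LL i^*i_*\cO_X$ is formal if and only if the conormal bundle extends to a vector bundle on the first neighbourhood of $X$ in $Y$.
\end{known}

Grivaux then described the self-intersection inside the first neighbourhood, whether it is formal or not. For a closed immersion $j\colon X\hookrightarrow S$, put $\cE=j^*\Omega^1_S$ and
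\[
H(\cV)=\mathrm{cone}\,\{\cE\otimes\cV\longrightarrow\mathrm P^1_X(\cV)\},
\]
where $\mathrm P^1_X$ denotes principal parts. Let $H^{[w]}$ be the equalizer of the $w$ maps $H^w\to H^{w-1}$ induced by $H\to\id$.

\begin{known}[{\cite[Theorem 1.3]{Gr}}]\label{B}
If $X$ is smooth and $S$ is a first-order thickening of $X$ by a vector bundle $\cI$, there is a multiplicative isomorphism $\LL j^*j_*\simeq\varprojlim H^{[w]}$. If $S$ is globally trivial, this functor is the tensor product with $\bigoplus_n\cI^{\otimes n}[n]$.
\end{known}

The square-zero case is now well understood. Theorem \ref{B} is recovered in \cite{GrLie} from a computation of jet algebras of free dg-Lie algebroids over derived schemes, and Barkan \cite{Ba} describes modules over square-zero extensions of ring spectra. For a smooth ambient scheme, the self-intersection is the jet algebra of a dg-Lie algebroid \cite{CCT}, and its formality over $X\times X$ is characterized in \cite{ACH} (\textit{see} also \cite{GrFor}). For tame quantized cycles, the Ext algebra is determined by the second neighbourhood \cite{CG}.

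\medskip
This paper treats neighbourhoods of every order. We first remove the hypotheses from the limit formula. Let $H^{(w)}$ be the normalized complex of the simplicial ring whose $n$-th term is the structure sheaf of the $w$-th neighbourhood of the small diagonal in $X\times S^n\times X$. It is a complex of coherent sheaves of length at most $w$. Viewed as a kernel on $X\times X$, it defines a lax monoidal endofunctor of $\rD^-(X)$, and $H^{(1)}$ is the kernel of $H$.

For the finer results we need a definition. Suppose that $X$ is smooth and connected, let $J$ be its ideal in $S$, and let $m\geq1$. We call $S$ a \emph{thickening of order $m$} if $J^{m+1}=0$, the sheaf $\cI=J/J^2$ is locally free and nonzero, and $\rS^a\cI\to J^a/J^{a+1}$ is bijective for $a\leq m$. Using Schur functors, we put
\[
\cW=\bigoplus_{n\geq2}\rS_{(m+1,1^{n-2})}\cI\,[n],\qquad
\cT=\bigoplus_{n\geq0}\cT_n[n]=\bigoplus_{a,b\geq0}\Lambda^a\cI\,[a]\otimes\cW^{\otimes b}.
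\]
The graded bundle $\cT$ carries a commutative product, described in \S\ref{local}.

\begin{theorem}\label{1}
Let $j\colon X\hookrightarrow S$ be any closed immersion of separated schemes of finite type over a field of any characteristic.
\begin{enumerate}
\item[(i)] There are canonical multiplicative morphisms $\chi_w\colon\LL j^*j_*\to H^{(w)}$, and they induce an isomorphism $\LL j^*j_*\simeq\holim_w H^{(w)}$ on $\rD^-(X)$.
\item[(ii)] Suppose that $S$ is a thickening of order $m$ in characteristic zero, and that $\cV$ is a nonzero $\cO_X$-module. Then $\cH_n(\LL j^*j_*\cV)\simeq\cT_n\otimes\cV$, and $\cH_n(\chi_w(\cV))$ is bijective if and only if $w\geq n+(m-1)\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

The complexes $H^{(w)}$ are truncations of geometric bar complexes like those of \cite{Ye,BF}. The proof of (i) uses the Artin--Rees method of Andr\'e and Quillen (compare \cite{Mo}).

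The remaining theorems are in characteristic zero. A \emph{prolongation} of a thickening $S$ of order $m$ is a thickening of order $m+1$ in which the $m$-th neighbourhood of $X$ is identified with $S$. Neighbourhoods in a smooth scheme always admit one. The second half of Theorem \ref{B} becomes an equivalence, valid in every order.

\begin{theorem}\label{2}
For a thickening $S$ of order $m$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cO_X\otimes^{\LL}_{\cO_S}\cO_X$ is equivalent to $\cT$ as a commutative dg-algebra over $\cO_X\otimes_\kk\cO_X$.
\item[(ii)] These two objects are isomorphic in the derived category of bimodules.
\item[(iii)] The first neighbourhood of $X$ retracts onto $X$, and $S$ admits a prolongation.
\end{enumerate}
In this case there is a multiplicative isomorphism $\LL j^*j_*\simeq\cT\otimes(\star)$.
\end{theorem}

Next we consider a single sheaf $\cV$. Let $\Theta_\cV\colon\cV\to\cI\otimes\cV[2]$ be the connecting morphism between the two homology sheaves of $H(\cV)$. For a vector bundle, it is the obstruction to extending $\cV$ to the first neighbourhood \cite{AC,HT}. In \S\ref{defo} we define an explicit three-term refinement $K(\cV)$ of $H(\cV)$.

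\begin{theorem}\label{3}
Let $S$ be a thickening of order $m$ and $\cV$ any $\cO_X$-module. The following are equivalent:
\begin{enumerate}
\item[(i)] $\LL j^*j_*\cV$ is formal.
\item[(ii)] $\tau^{\geq-3}\LL j^*j_*\cV$ is formal.
\item[(iii)] $K(\cV)$ and $K(\cI\otimes\cV)$ are formal.
\end{enumerate}
If $S$ admits a prolongation, they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $\tau^{\geq-2}\LL j^*j_*\cV$ is formal.
\item[(v)] $\Theta_\cV$ and $\Theta_{\cI\otimes\cV}$ vanish.
\end{enumerate}
For every $m\geq2$ there is a thickening of order $m$ for which $\cV=\cO_X$ satisfies \textup{(iv)} and \textup{(v)} but not \textup{(i)}.
\end{theorem}

In particular, the criterion of Theorem \ref{A} holds for every finite neighbourhood of $X$ in $Y$. For the first neighbourhood this is in \cite{AC} and \cite[Theorem 1.2]{Gr}. From \cite{AC} we borrow the idea of mapping the self-intersection to a shuffle algebra and then applying a retraction.

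Since the first neighbourhood decides formality, one may hope that it determines the self-intersection in $Y$, so that $\LL i^*i_*$ could be expressed through $H$ alone. This is false, and we find the exact order required.

\begin{theorem}\label{4}
Let $m\geq1$, and let $i\colon X\hookrightarrow Y$ be a regular immersion with $m$-th neighbourhood $j\colon X\hookrightarrow X_m$.
\begin{enumerate}
\item[(i)] Up to equivalence of commutative dg-algebras over $\cO_X\otimes_\kk\cO_X$, the truncation $\tau^{\geq-2m}(\cO_X\otimes^{\LL}_{\cO_Y}\cO_X)$ depends only on $j$. If the codimension is at most $2m$, the lax monoidal functor $\LL i^*i_*$ depends only on $j$ and is a retract of $\LL j^*j_*$.
\item[(ii)] There are a smooth scheme $X$ and two closed immersions of $X$ into smooth schemes, with the same $m$-th neighbourhood, for which the objects $\tau^{\geq-2m-1}\LL i^*i_*\cO_X$ are not isomorphic in $\rD(X)$.
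\end{enumerate}
\end{theorem}

Optimality here refers to the degree of truncation. The examples in (ii) have codimension larger than $2m+1$.

\medskip
The sections are arranged as follows.

\smallskip
-- \S\ref{bar} fixes conventions on kernels and bar complexes.

\smallskip
-- \S\ref{local} contains the local algebra, which is equivariant for the general linear group.

\smallskip
-- \S\ref{defo} constructs $K$ and relates it to prolongations and to the bar complex.

\smallskip
-- \S\ref{structure} proves the positive assertions of the four theorems.

\smallskip
-- \S\ref{examples} gives the counterexamples announced in Theorems \ref{3} and \ref{4}. It also shows that Theorems \ref{2} and \ref{3} fail in positive characteristic.

\section{Kernels and bar complexes}\label{bar}

\subsection{Conventions}
Schemes are separated and of finite type over $\kk$. The characteristic is zero, except in this section, in Theorem \ref{1} (i) and in \S\ref{charp}. We write $A=\cO_X$ and $\cH_n=\cH^{-n}$, and lower indices are homological. Unadorned tensor products of sheaves are over $A$. The category $\rD(X)$ is the derived category of all $A$-modules.

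Open subsets of $X$ have cohomological dimension at most $\dim X$. Hence a given hypercohomology group involves only finitely many homology sheaves. In particular, if $N_a$ is concentrated in homological degrees $\geq a$, then $\bigoplus_{a\geq0}N_a$ is also the product in $\rD(X)$.

A \emph{kernel} is a complex $N$ of sheaves of $A\otimes_\kk A$-modules on $X$. It defines the functor $N\otimes^{\LL}(\star)$. An \emph{algebra kernel} is a sheaf of commutative dg-algebras over $A\otimes_\kk A$. Its functor is lax monoidal, and morphisms of algebra kernels give multiplicative transformations. An \emph{equivalence} is a chain of quasi-isomorphisms of algebra kernels.

\subsection{The bar kernel}
For a closed immersion $j\colon X\hookrightarrow S$, put $B=j^{-1}\cO_S$ and write $b\mapsto\bar b$ for the map $B\to A$. The normalized bar complex $\cB=\cB(B)$ has terms $\cB_n=A\otimes_\kk(B/\kk)^{\otimes_\kk n}\otimes_\kk A$ and differential
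\begin{multline*}
d[b_1|\cdots|b_n]=\bar b_1[b_2|\cdots|b_n]+\sum_{a=1}^{n-1}(-1)^a[\cdots|b_ab_{a+1}|\cdots]\\
+(-1)^n[b_1|\cdots|b_{n-1}]\bar b_n .
\end{multline*}
The shuffle product makes it an algebra kernel. Since the bar resolution of $j_*\cV$ is flat over $B$, the exact functor $C(\cV)=\cB\otimes\cV$ computes the lax monoidal functor $\LL j^*j_*$.

Deconcatenation $\Delta\colon\cB\to\cB\otimes\cB$ and the augmentation $\varepsilon\colon\cB\to A$ are morphisms of algebra kernels, and they make $C$ a comonad. We denote the iterates by $\Delta^{(a)}\colon\cB\to\cB^{\otimes a}$, with $\Delta^{(0)}=\varepsilon$.

Suppose that $B\to A$ has a $\kk$-algebra section making $B$ flat over $A$. Taking all tensor products over $A$ gives a second complex $\cB_A(B)$ and a map
\begin{equation}\label{e}
e\colon\cB(B)\longrightarrow\cB_A(B)
\end{equation}
compatible with products, $\Delta$ and $\varepsilon$. For every $\cV$, the map $e\otimes\id_\cV$ is a quasi-isomorphism, because it comes from a map between flat resolutions of $j_*\cV$.

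\section{Truncated symmetric algebras}\label{local}

Let $U$ be a nonzero finite-dimensional vector space. Put $D_m=\Sym U/\rS^{>m}U$ for $m\geq0$, and $D_\infty=\Sym U$. Let $\mathsf B_m$ be the normalized bar complex of the augmented algebra $D_m$. Its homology $T(m)=\Tor^{D_m}(\kk,\kk)$ is a graded commutative Hopf algebra. Up to the usual conventions on signs and order, the coproduct is dual to the Yoneda product.

The group $\GL(U)$ acts semisimply on these objects. The \emph{weight} is the polynomial degree in $U$. We abbreviate $T(\infty)=\bigoplus_a\Lambda^aU[a]$ to $\Lambda$.

\subsection{The Tor algebra}
Fix $1\leq m<\infty$, and put $D=D_m$ and $T=T(m)$. For $n\geq2$, let $W_n=\rS_{(m+1,1^{n-2})}U$ be the space of Koszul cycles in $\rS^{m+1}U\otimes\Lambda^{n-2}U$. Put $W=\bigoplus_nW_n[n]$. The next result belongs to the theory of Golod rings (\textit{see} \cite{Go,HS}). We include a proof that keeps track of the group action.

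\begin{proposition}\label{golod}
The map $\Lambda\to T$ is injective, and $T\simeq\Lambda\otimes\bigoplus_{b\geq0}W^{\otimes b}$ as graded representations. The algebra $\mathsf E=\Ext_D(\kk,\kk)$ is generated in degrees $1$ and $2$.
\end{proposition}

\begin{proof}
Let $\mathsf K=D\otimes\Lambda$ be the Koszul complex. Then $H_0(\mathsf K)=\kk$, and for $n\geq2$ the Koszul differential of $\Sym U$ identifies
\[
H_{n-1}(\mathsf K)=\mathrm{coker}\,(\rS^{m-1}U\otimes\Lambda^nU\to\rS^mU\otimes\Lambda^{n-1}U)
\]
with $W_n$. Choose representatives in $\rS^mU\otimes\Lambda^{n-1}U$ equivariantly. They are killed by $U$, so we obtain an equivariant distinguished triangle of complexes of $D$-modules
\[
W[-1]\longrightarrow\mathsf K\longrightarrow\kk\xrightarrow{\ c\ }W .
\]
The induced map $\mathsf E\to\Ext_D(\mathsf K,\kk)=\Ext_{\Sym U}(\kk,\kk)=\Lambda^*$ is restriction of scalars. It is onto, since it is bijective in degree one and $\Lambda^*$ is generated in that degree. Hence the sequence
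\[
0\longrightarrow\mathsf E\otimes W^*\longrightarrow\mathsf E\longrightarrow\Lambda^*\longrightarrow0
\]
is exact, the first map being composition with $c$. By induction on the degree, this proves the first sentence. It also shows that $\mathsf E$ is generated by $U^*$ and the elements $\varphi c$ with $\varphi\in W^*$.

For $\lambda\in U^*=\mathsf E^1$, the contraction $\iota_\lambda\colon\mathsf K\to\mathsf K[1]$ lies over $\pm\lambda\colon\kk\to\kk[1]$. Complete these maps to a morphism of triangles. The resulting map $W\to W[1]$ has components in $\mathsf E^{n+1-a}\otimes\Hom(W_a,W_n)$, and the component with $a=n+1$ is $\pm\iota_\lambda$. Thus, for $\varphi\in W_n^*$,
\[
(\varphi c)\,\lambda\ \in\ \pm(\varphi\iota_\lambda)c+\sum_{2\leq a\leq n}\mathsf E^{n+1-a}\cdot W_a^*c .
\]
So $(\varphi\iota_\lambda)c$ is decomposable. No nonzero element of $\rS^{m+1}U\otimes\Lambda^{n-1}U$ is killed by all contractions, so the forms $\varphi\iota_\lambda$ span $W_{n+1}^*$. The generators of degree at least $3$ are therefore superfluous.
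\end{proof}

\subsection{A retraction and a null-homotopy}
Put $G=U[1]\oplus\rS^{m+1}U[2]$. Define a graded equivariant map $\pi\colon T\to G$ as follows. It sends $[u]$ to $u$. It sends a cycle $\sum[b_a|b_a']$, with $b_a,b_a'$ of positive weight, to the sum $\sum b_ab'_a$ computed in $D_{m+1}$.

This map kills products of elements of positive degree, and it is onto because $\pi[u|u^m]=u^{m+1}$. By Proposition \ref{golod}, its kernel in $T_2$ is $\Lambda^2U$. Let $\Sh(G)=\bigoplus_{a\geq0}G^{\otimes a}$, with the shuffle product and deconcatenation.

\begin{corollary}\label{retract}
The map $\Pi=\sum_a\pi^{\otimes a}\circ\Delta^{(a)}\colon T\to\Sh(G)$ is an injective morphism of Hopf algebras. It has a left inverse $\rho$ which is an equivariant morphism of graded algebras.
\end{corollary}

\begin{proof}
The dual of $\pi$ embeds $G^*$ in the primitive part of $\mathsf E$. The dual of $\Pi$ is the induced Hopf morphism from the free algebra on $G^*$. The degree two part of $G^*$ is the kernel of $\mathsf E^2\to\Lambda^2U^*$, and $\mathsf E^1\mathsf E^1$ maps onto $\Lambda^2U^*$. Hence $G^*$ generates $\mathsf E$, and $\Pi^*$ is onto.

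By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite{MM}, symmetrization identifies a connected graded cocommutative Hopf algebra in characteristic zero with the symmetric coalgebra on its primitives. This identification is natural. So $\Pi^*$ is onto on primitives, and an equivariant linear section on primitives gives an equivariant coalgebra section of $\Pi^*$. Let $\rho$ be its dual.
\end{proof}

\begin{corollary}\label{null}
Let $\mathsf N_a$ be the kernel of $\mathsf B_\infty\to\mathsf B_a$. For every $a\geq1$, the inclusion $\mathsf N_a\to\mathsf N_{a-1}$ is equivariantly null-homotopic.
\end{corollary}

\begin{proof}
By semisimplicity, it suffices to show that it vanishes on homology. Since $\Lambda\to T(a)$ is injective, the map $H_*(\mathsf N_a)\to\Lambda$ is zero and $H_*(\mathsf N_a)=(T(a)/\Lambda)[-1]$. This settles the case $a=1$, because $H_*(\mathsf N_0)$ embeds in $\Lambda$.

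Let $a\geq2$. The algebra $T(a-1)^*$ is generated by $U^*$ and $\rS^aU^*$. By Schur's lemma, the second space maps to zero in $T(a)_2^*=\Lambda^2U^*\oplus\rS^{a+1}U^*$. Hence $T(a)\to T(a-1)$ vanishes on all components whose weight differs from their degree. The remaining components of $T(a)$ form $\Lambda$, because for $D_a$ the space $W_n$ has weight $n+a-1>n$. So $T(a)/\Lambda\to T(a-1)/\Lambda$ is zero.
\end{proof}

A vector bundle $\cI$ of rank $\dim U$ turns representations of $\GL(U)$ into associated bundles, and equivariant maps into bundle maps. In this way $T$ gives the algebra $\cT$ of the introduction, and $G$ gives
\[
\cG=\cI[1]\oplus\cF[2],\qquad\text{where }\cF=\rS^{m+1}\cI .
\]
We keep the letters $\pi,\Pi,\rho$ for the associated maps.

\section{Deformation theory}\label{defo}

In this section $S$ is a thickening of order $m$. On an affine open set where $\cI$ is free, smoothness of $X$ gives an algebra section of $B\to A$. Together with a lift to $J$ of a basis of $\cI$, it gives an isomorphism $B\simeq A\otimes_\kk D_m$, which we call a \emph{chart}. By smoothness again, a chart of $S$ extends to a chart of any prolongation. In particular, over such an open set prolongations exist and are all isomorphic.

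The conormal sequence $0\to\cI\to\cE\to\Omega^1_X\to0$ is exact. It splits if and only if the first neighbourhood retracts onto $X$.

\subsection{A three-term kernel}
Let $\cP$ be the sheaf-theoretic restriction of $\cO_{X\times S}$ to the diagonal $X$. It is a flat $A$-algebra through the first projection. If $\fp$ is the ideal of the diagonal, then $\cP=A\oplus\fp$ and $\fp/\fp^2=\cE$. For $b\in B$ put $\partial b=1\otimes b-\bar b\otimes1\in\fp$, so that
\begin{equation}\label{leib}
\partial(bb')=\bar b\,\partial b'+\bar b'\,\partial b+\partial b\,\partial b' .
\end{equation}
Following the pattern of the Harrison complex, we define
\[
\cK=\{\cK_2\to\cK_1\to\cK_0\}=\{\Sym^2_\cP\fp\longrightarrow\fp\longrightarrow\mathrm P^1_X\}.
\]
The differentials are the opposites of multiplication and of the restriction $\fp\to\Omega^1_X\subset\mathrm P^1_X$. We make $\cK$ a kernel by giving $\mathrm P^1_X$ its usual bimodule structure, and by letting the right action on $\cK_1$ and $\cK_2$ equal the left one. We put $K(\cV)=\cK\otimes\cV$. The product in $\Sym^2_\cP\fp$ is written with a dot.

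\begin{lemma}\label{four}
There is a canonical exact sequence of flat $A$-modules
\begin{equation}\label{omega}
0\longrightarrow\cF\longrightarrow\cK_2\longrightarrow\cK_1\longrightarrow\cE\longrightarrow0 .
\end{equation}
For a prolongation $S'$ with corresponding sheaves $\cP',\fp'$, put $\tilde\fp=\fp'/\fp'\ker(\cP'\to\cP)$. Then multiplication gives an exact sequence $0\to\cK_2\to\tilde\fp\to\cE\to0$.
\end{lemma}

\begin{proof}
The first map sends the product of the classes of $b_0,\dots,b_m\in J$ to $\partial b_0\cdot(\partial b_1\cdots\partial b_m)$. We check in a chart that it is well defined and that both sequences are exact.

Let $\fn$ be the ideal of the diagonal $X$ in $X\times X\times\Spec\Sym U$, and let $\fa\subset\fn^2$ be the ideal generated by $\rS^{m+1}U$. Then $\fp=\fn/\fa$ and $\tilde\fp=\fn/\fa\fn$. Since $\fn$ is locally generated by a regular sequence, $\Sym^2\fn=\fn^2$. Hence $\cK_2=\fn^2/\fa\fn$. The kernel of $\cK_2\to\cK_1$ is $\fa/\fa\fn$, which our formula identifies with $\cF$. This proves exactness. Flatness of $\cK_2$ follows from that of $\cE$, $\fp$ and $\cF$.
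\end{proof}

Thus $K(\cV)$ has homology $\cV$, $\cI\otimes\cV$, $\cF\otimes\cV$ in degrees $0,1,2$, and $\tau^{\geq-1}K(\cV)\simeq H(\cV)$. We shall use the two complexes of flat $A$-modules
\[
\cL=\ker(\cK\to A),\qquad\cM=\cK/\cK_0 .
\]
Their homology is $\cI[1]\oplus\cF[2]$ and $\cE[1]\oplus\cF[2]$ respectively, and there is an exact sequence
\begin{equation}\label{kappa}
0\longrightarrow\Omega^1_X\xrightarrow{\ \kappa\ }\cL\longrightarrow\cM\longrightarrow0 .
\end{equation}

\subsection{Prolongations}
Let $\omega\in\Ext^2(\cE,\cF)$ be the class of \eqref{omega}. It vanishes if and only if $\cM$ is formal. We identify it with the classical obstruction to prolonging a thickening (\textit{see} \cite{EL}).

Cover $X$ by domains of charts. Choose prolongations $B'_a$ on them, and isomorphisms of prolongations $g_{ab}\colon B'_b\to B'_a$ on the overlaps. Automorphisms of a prolongation have the form $1+\theta$, where $\theta$ is a derivation with values in $\cF$, that is, a map $\cE\to\cF$. So $g_{ab}g_{bc}g_{ac}^{-1}=1+\theta_{abc}$ defines a \v Cech $2$-cocycle.

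\begin{proposition}\label{prolong}
The class of $(\theta_{abc})$ is $\pm\omega$. In particular, $S$ admits a prolongation if and only if $\omega=0$.
\end{proposition}

\begin{proof}
The $g_{ab}$ induce isomorphisms $\tilde\fp_b\to\tilde\fp_a$ which are the identity on $\cK_2$ and commute with the projections to $\fp$. An automorphism $1+\theta$ acts on $\tilde\fp$ by adding the composite of $\tilde\fp\to\cE$ and $\theta$.

Choose linear sections $s_a\colon\cE\to\tilde\fp_a$, with projections $\bar s_a\colon\cE\to\fp$. Then $h_{ab}=g_{ab}s_b-s_a$ takes values in $\cK_2$ and lifts $\bar s_b-\bar s_a$. Thus $h_{ab}+h_{bc}-h_{ac}$ is the usual cocycle of the extension \eqref{omega}, up to sign. It equals $(g_{ab}g_{bc}-g_{ac})s_c=\theta_{abc}$. Finally, the $g_{ab}$ can be corrected to gluing data exactly when $(\theta_{abc})$ is a coboundary.
\end{proof}

\subsection{Comparison with the bar kernel}
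Define a bimodule map $\phi\colon\cB\to\cK$ by
\[
\phi[\ ]=1,\qquad\phi[b]=\partial b,\qquad\phi[b|b']=\partial b\cdot\partial b',
\]
and by zero in higher degrees. It commutes with the differentials on $\cB_1$ by definition, and on $\cB_2$ by \eqref{leib}. On $\cB_3$, formula \eqref{leib} gives
\[
\phi\,d[b|b'|b'']=\partial b\cdot(\partial b'\,\partial b'')-(\partial b\,\partial b')\cdot\partial b''=0 .
\]
So $\phi$ is a morphism of kernels.

\begin{proposition}\label{homology}
There is a canonical isomorphism of Hopf algebras $\cH_*(\cB)\simeq\cT$, under which $\phi$ induces $\pi$ in positive degrees. For every $A$-module $\cV$ we have $\cH_*(C(\cV))\simeq\cT\otimes\cV$.
\end{proposition}

\begin{proof}
In a chart, \eqref{e} identifies the comonad $C$ with $\mathsf B_m\otimes_\kk(\star)$. So the two actions of $A$ on $\cH_*(\cB)$ agree, this sheaf is a Hopf algebra locally isomorphic to $A\otimes_\kk T$, and $\cH_*(C(\cV))=\cH_*(\cB)\otimes\cV$.

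Evaluate $\phi$ on cycles with entries in $D_m$, using $\cK_2=\fn^2/\fa\fn$. This shows that the globally defined map $\cH_*(\cB)\to\cG$ induced by $\phi$ is $\id\otimes\pi$ in every chart. Combining it with the iterated coproducts gives a global map $\cH_*(\cB)\to\Sh(\cG)$, equal to $\id\otimes\Pi$ in every chart. By Corollary \ref{retract}, it is an isomorphism onto $\Pi(\cT)$.
\end{proof}

\section{Structure of derived self-intersections}\label{structure}

\subsection{The limit formula}
Here $j$ is an arbitrary closed immersion. Let $\cC_n$ be the sheaf-theoretic restriction of $\cO_{X\times S^n\times X}$ to the small diagonal, and let $\fm_n$ be the ideal of that diagonal. Faces are restrictions to the loci where two consecutive coordinates agree. Degeneracies are pullbacks by the projections that forget a factor $S$. By definition, $H^{(w)}$ is the normalized complex of $\cC_\bullet/\fm_\bullet^{w+1}$, with the shuffle product.

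We have $\fm_n/\fm_n^2=\cE^{\oplus n}\oplus\Omega^1_X$. A product of fewer than $n$ sections of these summands misses a copy of $\cE$, so it is degenerate. Hence $H^{(w)}$ vanishes in degrees $n>w$, and $H^{(1)}=\{\cE\to\mathrm P^1_X\}$. The exterior product of functions defines the morphisms of algebra kernels $\chi_w\colon\cB\to H^{(w)}$.

Call a projective system \emph{null} if each term receives the zero map from some later term. Null systems are stable under subquotients, extensions and additive functors.

\begin{lemma}\label{AR}
For every $p$, the system $(\cH_p(\fm_\bullet^w))_w$ is null.
\end{lemma}

\begin{proof}
The sheaves $\cO_{S\times S^n\times X}$, restricted to the diagonal, form a $B$-flat resolution of $A$: forgetting the first factor gives an extra degeneracy. Therefore the map from $\cB$ to the normalized complex of $\cC_\bullet$ is a quasi-isomorphism. It follows that $\cH_0(\fm_\bullet)=0$ and that all $\cH_p(\fm_\bullet^w)$ are coherent. By coherence and quasi-compactness, we may work with stalks at a point. Write $R$, $\fm$, $A$ for these stalks. Each $R_n$ is Noetherian.

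For fixed $n$ and $q$, the system $(\Tor_q^{R_n}(\fm_n^w,A))_w$ is null. This is clear for $q=0$. For $q>0$, take a resolution $P$ of $A$ by finite free $R_n$-modules. The Artin--Rees lemma gives an integer $c$ such that
\[
\fm_n^{w+c}P_q\cap dP_{q+1}\subset d(\fm_n^wP_{q+1}),
\]
which is the assertion.

For simplicial $R$-modules $M$ and $N$, there are natural first quadrant spectral sequences converging to $H_*(M\otimes_R^{\LL}N)$ with respective second pages
\[
H_a(\Tor^R_q(M,N))\qquad\text{and}\qquad H_a(H_q(M)\otimes_R^{\LL}N)
\]
\cite[II.6, Theorem 6]{Qu}. The first shows that $(H_p(\fm^w\otimes^{\LL}_RA))_w$ is null for all $p$.

Now argue by induction on $p$, and apply the second to $M=\fm^w$ and $N=\fm$. Its terms with $a=0$ vanish because $H_0(\fm)=0$. The other terms of total degree $p$ have $q<p$, so they form null systems. Thus $(H_p(\fm^w\otimes_R^{\LL}\fm))_w$ is null. The triangle
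\[
\fm^w\otimes_R^{\LL}\fm\longrightarrow\fm^w\longrightarrow\fm^w\otimes_R^{\LL}A\xrightarrow{+1}
\]
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
(i) For $\cV$ in $\rD^-(X)$, the cone of $\chi_w(\cV)$ is $\fm_\bullet^{w+1}\otimes^{\LL}\cV[1]$. By Lemma \ref{AR} and the hypertor spectral sequence, its homology sheaves form null systems. So do its hypercohomology groups on every open set. The homotopy limit of the cones is therefore zero.

\smallskip
(ii) The homology sheaves are given by Proposition \ref{homology}. In a chart, let $\mathfrak d_n$ be the ideal of the diagonal of $X^{n+2}$. Decomposing by weight gives
\[
\cC_\bullet/\fm_\bullet^{w+1}=\bigoplus_{v\leq w}\bigl(\cO_{X^{\bullet+2}}/\mathfrak d_\bullet^{\,w+1-v}\bigr)\otimes_\kk(D_m^{\otimes\bullet})_v .
\]
The first factor has locally free terms, and an extra degeneracy contracts it onto $A$ as a right module. By the Eilenberg--Zilber theorem, $\cH_n(\chi_w(\cV))$ is the projection of $T_n\otimes_\kk\cV$ onto its part of weight at most $w$.

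A summand of $T_n$ containing $b$ factors $W$ has weight $n+b(m-1)$. We have $b\leq\lfloor n/2\rfloor$, and equality is attained by $W_2^{\otimes b}$ or by $U\otimes W_2^{\otimes b}$.
\end{proof}

\subsection{The HKR isomorphism}

\begin{proof}[Proof of Theorem \ref{2}]
(iii) $\Rightarrow$ (i). Let $\psi\colon\cB\to\cM$ be induced by $\phi$. It kills $[b|b']-[b'|b]$, hence all products of elements of positive degree. So $\psi(xy)=\varepsilon(x)\psi(y)+\psi(x)\varepsilon(y)$. Since $\Delta$ is multiplicative,
\[
\Psi=\sum_a\psi^{\otimes a}\circ\Delta^{(a)}\colon\cB\longrightarrow\Sh(\cM)
\]
is a morphism of algebra kernels.

By Proposition \ref{prolong}, $\cM$ is formal. Using a retraction $\cE\to\cI$, we obtain a morphism $\cM\to\cG$ in $\rD(X)$ which is the identity on the subsheaves $\cI$ and $\cF$ of the homology. Represent it by chain maps $\cM\leftarrow\cM'\to\cG$, where $\cM'$ is a flat complex in degrees $\geq1$ and the first map is a surjective quasi-isomorphism. Then $\Sh(\cM')\to\Sh(\cM)$ is also a surjective quasi-isomorphism. So is the projection to $\cB$ from
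\[
\cB'=\cB\times_{\Sh(\cM)}\Sh(\cM').
\]
By Proposition \ref{homology}, the morphism of algebra kernels
\[
\cB'\longrightarrow\Sh(\cM')\longrightarrow\Sh(\cG)\xrightarrow{\ \rho\ }\cT
\]
induces $\rho\circ\Pi=\id$ on homology. This proves (i), which implies (ii) and the last assertion.

\smallskip
(ii) $\Rightarrow$ (iii). Choose an isomorphism $\cT\to\cB$ inducing the identity on homology. Composing it with $\phi$, and using the unit of $\cT$ and an equivariant section of $\pi$, we get an isomorphism $A\oplus\cG\simeq\cK$ in the derived category of bimodules. So $\cL$ is formal, and the connecting morphism $A\to\cL[1]$ of $\cK$ is zero.

This connecting morphism is $\kappa$ composed with the class $A\to\Omega^1_X[1]$ of $\mathrm P^1_X$. By adjunction, the composite
\[
A\otimes^{\LL}_{A\otimes_\kk A}A\longrightarrow\Omega_X^1[1]\xrightarrow{\ \kappa\ }\cL[1]
\]
vanishes in $\rD(X)$. The first arrow is bijective on $\cH_1$, and its source is formal by the classical HKR theorem. So it has a section, and $\kappa=0$.

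Now \eqref{kappa} gives $\cM\simeq\cL\oplus\Omega^1_X[1]$, compatibly with the map from $\cL$. Thus $\cM$ is formal and $\cI\to\cE$ is split. We conclude by Proposition \ref{prolong}.
\end{proof}

\subsection{The case of a single sheaf}\label{single}
The exact sequence
\[
0\longrightarrow\cL\otimes\cV\longrightarrow K(\cV)\longrightarrow\cV\longrightarrow0
\]
is the pushout by $\kappa$ of the principal parts sequence. Its connecting morphism is therefore
\[
\alpha_\cV=(\kappa\otimes\id)\circ\mathrm{at}_\cV\colon\cV\longrightarrow\cL\otimes\cV[1],
\]
where $\mathrm{at}_\cV$ is the Atiyah class. Since $\cL\otimes\cV\simeq\tau^{\leq-1}K(\cV)$, we have
\begin{equation}\label{crit}
K(\cV)\text{ is formal}\iff\alpha_\cV=0\text{ and }\cL\otimes\cV\text{ is formal}.
\end{equation}
For a vector bundle $N$, the Leibniz rule for Atiyah classes gives $\alpha_{N\otimes\cV}=\alpha_N\otimes\id+\id\otimes\alpha_\cV$.

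\begin{proof}[Proof of the equivalences in Theorem \ref{3}]
Clearly (i) implies (ii) and (iv).

\smallskip
(ii) $\Rightarrow$ (iii). The map $\phi\colon C(\cV)\to K(\cV)$ factors through $\tau^{\geq-3}C(\cV)$, and it is split surjective on each homology sheaf. Hence $K(\cV)$ is formal. In particular, there is a morphism $\gamma\colon C(\cV)\to\cI\otimes\cV[1]$ which is bijective on $\cH_1$. Consider
\begin{equation}\label{trick}
C(\cV)\xrightarrow{\ \Delta\ }C(C(\cV))\xrightarrow{C(\gamma)}C(\cI\otimes\cV)[1]\xrightarrow{\ \phi\ }K(\cI\otimes\cV)[1].
\end{equation}
By the counit identity, its composite with the projection to $\cI\otimes\cV[1]$ is $\gamma$. Its target lies in degrees $1,2,3$, so it factors through $\tau^{\geq-3}C(\cV)$. Restricting to the summand $\cI\otimes\cV[1]$ of this formal complex, we see that $K(\cI\otimes\cV)\to\cI\otimes\cV$ has a section. So $\alpha_{\cI\otimes\cV}=0$. As $\cL\otimes\cV$ is formal, so is $\cL\otimes\cI\otimes\cV$, and \eqref{crit} applies.

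\smallskip
(iii) $\Rightarrow$ (i). The Leibniz rule gives first $\alpha_\cI\otimes\id_\cV=0$, and then $\alpha_{\cI^{\otimes a}\otimes\cV}=0$ for all $a$. By \eqref{crit}, $K(N\otimes\cV)$ is formal whenever $N$ is a direct summand of a tensor power of $\cI$.

Put $\cV_a=\cG^{\otimes a}\otimes\cV$. It is a finite sum of shifts of such sheaves $N\otimes\cV$. Using $\phi$ and the formality of $K$ on each summand, we obtain morphisms
\[
\gamma_a\colon C(\cV_a)\longrightarrow\cG\otimes\cV_a=\cV_{a+1}
\]
inducing $\pi\otimes\id$ on homology. Define $g_a\colon C(\cV)\to\cV_a$ by
\[
g_0=\varepsilon,\qquad g_{a+1}=\gamma_a\circ C(g_a)\circ\Delta .
\]
In a chart, $C$ is $\mathsf B_m\otimes_\kk(\star)$. The K\"unneth formula then shows by induction that $g_a$ induces $(\pi^{\otimes a}\circ\Delta^{(a)})\otimes\id$ on homology. Since $\cV_a$ lies in degrees $\geq a$, the $g_a$ assemble to a morphism $C(\cV)\to\Sh(\cG)\otimes\cV$ inducing $\Pi\otimes\id$. Its composite with $\rho\otimes\id$ is an isomorphism $C(\cV)\simeq\cT\otimes\cV$.

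\smallskip
(iv) $\Rightarrow$ (v). The complex $H(\cV)\simeq\tau^{\geq-1}C(\cV)$ is formal, so $\Theta_\cV=0$ and $\gamma$ exists. Replace $K$ by $H$ in \eqref{trick}. The map now factors through $\tau^{\geq-2}C(\cV)$, and the same argument gives $\Theta_{\cI\otimes\cV}=0$.

\smallskip
(v) $\Rightarrow$ (iii), when $S$ admits a prolongation. In this case $\cM$ is formal, so there is a morphism $\cK\to\cM\to\cF[2]$ which is bijective on $\cH_2$. Hence $K(N)\simeq H(N)\oplus\cF\otimes N[2]$ for every sheaf $N$, and this complex is formal when $\Theta_N=0$.
\end{proof}

\subsection{Finite determination}

\begin{proof}[Proof of Theorem \ref{4} \textup{(i)}]
Put $B_\infty=i^{-1}\cO_Y$ and $B_a=B_\infty/J^{a+1}$. Filter $\cB(B_a)$ by letting $F^w$ be generated by the symbols $[b_1|\cdots|b_n]$ with $b_l\in J^{w_l}$ and $\sum w_l\geq w$. This is a multiplicative filtration by dg-ideals, with associated graded $\cB(\gr_JB_a)$.

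As the immersion is regular, $\gr_JB_a$ is the bundle associated with $D_a$ and $\cI=J/J^2$. So \eqref{e} gives quasi-isomorphisms of weight-graded algebra kernels
\begin{equation}\label{gr}
\gr\cB(B_a)\longrightarrow\mathsf B_a(\cI),
\end{equation}
compatible as $a$ varies, where the target is the complex of bundles associated with $\mathsf B_a$.

Put $Q_a=\cB(B_a)/F^{2m+1}$ and $Q=Q_\infty$. For $w\leq2m$, the homology of $\gr^wQ$ is $\Lambda^w\cI[w]$. Differentials in the spectral sequence raise the weight and lower the degree, so they vanish. Thus $\cH_*(Q)$ is the exterior algebra on $\cH_1(Q)=\cI$, truncated above degree $2m$. Since $\cH_*(\cB(B_\infty))$ is the full exterior algebra, $Q$ is equivalent to $\tau^{\geq-2m}\cB(B_\infty)$.

\smallskip
\emph{Step 1.} Let $N_a=\ker(Q\to Q_a)$, with the induced filtration. The map $Q\to Q_m$ is bijective on $\gr^w$ for $w\leq m$, so $N_m\subset F^{m+1}Q$. We claim that this inclusion is zero in the derived category $\rD(Q)$ of dg $Q$-modules.

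For $w\leq2m$, the maps \eqref{gr} give a quasi-isomorphism from $\gr^wN_a$ to the weight $w$ part of $\mathsf N_a(\cI)$. It is $Q$-linear when $Q$ acts on the target through its augmentation to $A$. By Corollary \ref{null}, the map $\gr^wN_a\to\gr^wN_{a-1}$ is zero in $\rD(Q)$ for $a\geq1$. Hence the inclusion $F^wN_a\to F^wN_{a-1}$ factors in $\rD(Q)$ through $F^{w+1}N_{a-1}$. Applying this $m$ times gives morphisms
\[
N_m=F^{m+1}N_m\longrightarrow F^{m+2}N_{m-1}\longrightarrow\cdots\longrightarrow F^{2m+1}N_0=0,
\]
all compatible with the inclusions into $F^{m+1}Q$. This proves the claim.

\smallskip
\emph{Step 2.} By Step 1, the triangle $N_m\to F^{m+1}Q\to F^{m+1}Q_m$ splits. So there are a dg $Q$-module $M$ and a $Q$-linear chain map $M\to F^{m+1}Q_m$ such that $F^{m+1}Q\oplus M\to F^{m+1}Q_m$ is a quasi-isomorphism. Since $Q/F^{m+1}=Q_m/F^{m+1}$, the map
\[
Q\oplus M\longrightarrow Q_m
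\]
is a surjective quasi-isomorphism. Make $Q\oplus M$ an algebra with $M^2=0$. The ideal $F^{m+1}Q_m$ has square zero, so this map is a morphism of algebra kernels. The projection $Q\oplus M\to Q$ therefore gives, up to equivalence, a multiplicative retraction of $Q\to Q_m$.

\smallskip
\emph{Step 3.} Let $X\hookrightarrow Y'$ be another regular immersion with the same $m$-th neighbourhood, and let $Q'$ be the corresponding algebra. It maps to the same $Q_m$. Put
\[
Q''=Q'\times_{Q_m}(Q\oplus M).
\]
The projection $Q''\to Q'$ is a quasi-isomorphism. The map $Q''\to Q\oplus M\to Q$ induces an algebra morphism $\cH_*(Q')\to\cH_*(Q)$. It is the identity of $\cI$ in degree one, because the two maps $\cI\to\cH_1(Q_m)$ are both given by $b\mapsto[b]$. Both algebras are truncated exterior algebras, so this morphism is bijective. Hence $Q'$ and $Q$ are equivalent.

If the codimension is at most $2m$, then $\cB(B_\infty)\to Q$ is a quasi-isomorphism. By Step 2 it factors, up to equivalence, through $\cB(B_m)$. This gives the remaining assertions.
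\end{proof}

\section{Examples}\label{examples}

\subsection{An obstruction in degree three}
We prove the last assertion of Theorem \ref{3}. Let $m\geq2$, $R=\kk[p,q,x,y,z]$ and $\mathfrak j=(x,y,z)$. Put $v=x\partial_p+y\partial_q$ and
\[
u_0=(py-qx)\partial_z,\qquad u_1=x(x\partial_x+y\partial_y+z\partial_z),\qquad u_2=x^{m-1}v .
\]
Then $[u_0,u_1]=[u_0,u_2]=0$ and $[u_1,u_2]=mx^mv$. These derivations are locally nilpotent on $R/\mathfrak j^{m+2}$, where they commute with $x^mv$. They commute with each other on $R/\mathfrak j^{m+1}$ and vanish on $R/\mathfrak j$.

Let $Z$ be an elliptic curve. Let $\xi_0,\xi_1,\xi_2\in\mathrm H^1(Z^3,\cO)$ be the pullbacks of a nonzero class by the three projections, represented by \v Cech cocycles. Glue copies of $\Spec R/\mathfrak j^{m+1}$ over $Z^3$ by the automorphisms $g_{ab}=\exp(\sum_l\xi_{l,ab}u_l)$. This gives a thickening $S$ of order $m$ of $X=\mathbb A^2\times Z^3$.

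The derivations $u_1,u_2$ vanish on $R/\mathfrak j^2$, and $u_0$ kills $p$ and $q$. So the first neighbourhood retracts onto $X$. In particular $\cE\simeq\cI\oplus\Omega^1_X$ and $\Theta_\cI=0$, and condition (v) holds for $\cV=\cO_X$.

The same formula lifts $g_{ab}$ to order $m+1$. By the Campbell--Hausdorff formula, the resulting cocycle is
\[
\theta_{abc}=\tfrac12(\xi_{1,ab}\xi_{2,bc}-\xi_{2,ab}\xi_{1,bc})\,mx^mv .
\]
By Proposition \ref{prolong}, $\omega$ is the composite of $\cE\to\Omega^1_X$ with
\[
\omega'=\pm m\,\xi_1\xi_2\,(x^{m+1}\partial_p+x^my\,\partial_q)\in\Ext^2(\Omega^1_X,\cF).
\]
Now $\cM[-1]$ is the fibre of $\omega\colon\cE\to\cF[2]$, and $\cL$ is the cone of $\cM[-1]\to\cE\to\Omega^1_X$. Hence $\cL\simeq\cI[1]\oplus\cF[2]$, with $\kappa$ corresponding to $(0,\omega')$.

The transition maps of $\cI$ fix $x,y$ and send $z$ to $z+\xi_{0,ab}(py-qx)$. Differentiating them with respect to $p$ and $q$, we find that $\alpha_\cI$ is
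\[
\pm m\,\xi_0\xi_1\xi_2\cdot\bigl(z\longmapsto x^{m+1}\otimes y-x^my\otimes x\bigr)\in\mathrm H^3(X,\mathcal Hom(\cI,\cF\otimes\cI)).
\]
Its restriction to $p=q=0$, where $\cI$ is trivial, is nonzero. By \eqref{crit}, $K(\cI)$ is not formal, so neither is $C(\cO_X)$.

On the other hand, $K(\cO_X)$ and $H(\cI)$ are formal. So the maps $g_0$, $g_1$ of \S\ref{single} exist, and so does the component of $g_2$ in $\cI^{\otimes2}[2]$. These account for all summands of $\Sh(\cG)$ of degree at most $2$. Composing with $\rho$ shows that $\tau^{\geq-2}C(\cO_X)$ is formal. \qed

\subsection{Dependence on the neighbourhood of order $m+1$}
We prove Theorem \ref{4} (ii). The construction imitates the transgression formula of Chern and Simons \cite{CS}.

\subsubsection*{The immersions}
Let $L$ be a vector space of dimension $2m+1$. Let $\mathbb A$ be the affine space of tuples
\[
x\in L,\qquad p_1,\dots,p_m\in L,\qquad z_1,\dots,z_m\in\Lambda^2L,\qquad t\in\Lambda^{2m+1}L,
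\]
and let $\mathbb A_0$ be the subspace $x=0$, $z_a=0$, $t=0$. We write exterior products by juxtaposition, and put $f=xz_1\cdots z_m$. For $\lambda\in\{0,1\}$, consider the $2m+1$ one-parameter groups
\[
z_a\mapsto z_a+s\,p_ax,\qquad p_a\mapsto p_a+s\,x,\qquad t\mapsto t+s\,\lambda f .
\]
They preserve $x$, $p_ax$ and $f$, so they commute. They also fix $\mathbb A_0$ pointwise.

Let $Z^\natural\to Z$ be the universal vector extension of an elliptic curve. It is a $\mathbb G_a$-torsor, and $\mathrm R\Gamma(Z^\natural,\cO)=\kk$ in characteristic zero \cite[2.4.1]{La}. Define
\[
Y_\lambda=\bigl((Z^\natural)^{2m+1}\times\mathbb A\bigr)/\mathbb G_a^{2m+1}\ \supset\ X=Z^{2m+1}\times\mathbb A_0 .
\]
Both schemes are smooth. Since $f$ vanishes to order $m+1$ along $\mathbb A_0$, the $m$-th neighbourhood of $X$ does not depend on $\lambda$. Let $C_\lambda$ denote $\LL i^*i_*\cO_X$ for $Y_\lambda$.

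\subsubsection*{A resolution}
The relative de Rham complex of the torsor $(Z^\natural)^{2m+1}\times\mathbb A\to Y_\lambda$ is a bounded resolution of $\cO_{Y_\lambda}$ by flat modules. It is generated over the functions on the torsor by closed $1$-forms $\xi_a,\theta_a,\zeta$, with
\[
dx=0,\qquad dz_a=\xi_ap_ax,\qquad dp_a=\theta_ax,\qquad dt=\lambda\zeta f .
\]
Here we use cohomological degrees. The formulas take place in the tensor product with $\Lambda L$, formed without signs between the two factors.

For each coordinate of $x$, $z_a$, $t$, adjoin an exterior variable of degree $-1$. Collect these variables in elements $\hat x,\hat z_a,\hat t$ with values in $L$, $\Lambda^2L$, $\Lambda^{2m+1}L$. Put
\[
c_a=\xi_ap_a,\qquad h_a=\tfrac12\xi_a\theta_a,\qquad\Phi_a(s)=z_a+c_as+h_as^2 .
\]
The elements $\hat x,z_a,c_a,h_a$ commute with each other, so we can define
\[
d\hat x=x,\qquad d\hat z_a=\Phi_a(\hat x),\qquad d\hat t=t+\lambda\zeta\int_0^{\hat x}\Phi_1(s)\cdots\Phi_m(s)\,ds .
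\]

Let us check that $d^2=0$. The element $x$ anticommutes with $\hat x$ and $c_a$, and commutes with $z_a$ and $h_a$. So on polynomials in these elements we have $d=x\,\delta$, where $\delta$ is the formal derivation with
\[
\delta\hat x=1,\qquad\delta z_a=-c_a,\qquad\delta c_a=-2h_a,\qquad\delta h_a=0 .
\]
As $\delta\Phi_a(s)=-\Phi_a'(s)$, the element $\Phi_a(\hat x)$ is closed, and the differential of the integral is $x\,\Phi_1(0)\cdots\Phi_m(0)=f$. Hence $d^2=0$.

Killing $x,z_a,t$ and the new variables maps this complex to the de Rham resolution of $\cO_X$. Filtering by form degree reduces this map to a Koszul resolution, so it is a quasi-isomorphism. We thus have a bounded flat model of $i_*\cO_X$. Restrict it to $X$ and use $\mathrm R\Gamma(Z^\natural,\cO)=\kk$. Then $\mathrm R\Gamma(X,C_\lambda)$ is computed by
\[
\mathsf A=\kk[p]\otimes\Lambda(\xi,\theta,\zeta,\hat x,\hat z,\hat t\,),
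\]
where all generators are closed except for
\[
d\hat z_a=c_a\hat x+h_a\hat x^2,\qquad
d\hat t=\lambda\zeta\hat x\int_0^1\prod_{a=1}^m(u\,c_a\hat x+u^2h_a\hat x^2)\,du .
\]

\subsubsection*{An invariant}
Fix a rational point $o\in X$ with all $p_a=0$. Let $r_\lambda$ be the rank of
\[
\mathrm H^{-1}(X,C_\lambda)\longrightarrow\mathrm H^0(X,\cH^{-1}(C_\lambda))\longrightarrow\cH^{-1}(C_\lambda)\otimes\kk(o).
\]
Coherent sheaves on $X$ have no cohomology above degree $2m+1$. So $\mathrm H^{-1}(X,C_\lambda)$ maps onto $\mathrm H^{-1}(X,\tau^{\geq-2m-1}C_\lambda)$, and $r_\lambda$ is an invariant of the truncation.

The map above sends a cocycle of $\mathsf A$ to the linear form in $\hat x,\hat z,\hat t$ obtained by setting $p,\xi,\theta,\zeta$ equal to zero. For $\lambda=0$, the coordinates of $\hat x$ and $\hat t$ are cocycles, so $r_0\geq2m+2$. We show that $r_1\leq2m+1$.

Let $\lambda=1$, and let $\gamma$ be a cocycle of degree $-1$ with linear form $\ell(\hat x)+\sum\ell_a(\hat z_a)+\mu\hat t$, where we have trivialized $\Lambda^{2m+1}L$. The part of $d\gamma$ of form degree one and linear in $p$ is $\sum\xi_a\ell_a(p_a\hat x)$. Hence all $\ell_a$ vanish. It remains to prove that $\mu=0$.

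The differential commutes with $\GL(L)$. It also preserves the $2m+1$ gradings that count the generators from the following lists:
\[
(\xi_a,\hat z_a,\hat t\,),\qquad(p_a,\theta_a,\hat z_a,\hat t\,),\qquad(\zeta,\hat t\,).
\]
Let $\mathsf A'$ be the direct summand on which all these gradings equal one and $\GL(L)$ acts as it does on the coordinate $\hat t$. Projecting, we may assume that $\gamma\in\mathsf A'$.

Apart from $\hat t$, a monomial occurring in $\mathsf A'$ contains $\zeta$ and, for each $a$, one of $\hat z_a$, $\xi_ap_a$, $\xi_a\theta_a$. Its degree in $\hat x$ is fixed by the centre of $\GL(L)$. The determinant occurs exactly once in $L^{\otimes(2m+1)}$. Therefore $\mathsf A'$ has the basis
\[
\hat t\qquad\text{and}\qquad\zeta\hat x\,y_1\cdots y_m,\quad y_a\in\{\hat z_a,\ c_a\hat x,\ h_a\hat x^2\}.
\]
The basis elements of degree zero are the products with no factor $\hat z_a$. Define a linear form $\nu$ on their span, with value $(-1)^b$ on a product having $b$ factors $h_a\hat x^2$. Then $\nu$ kills the differential of every product with exactly one factor $\hat z_a$. Consequently
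\[
0=\nu(d\gamma)=\mu\int_0^1(u-u^2)^m\,du=\mu\,\frac{(m!)^2}{(2m+1)!},
\]
so $\mu=0$. Thus $r_1<r_0$, and the truncations $\tau^{\geq-2m-1}C_0$ and $\tau^{\geq-2m-1}C_1$ are not isomorphic. \qed

\subsection{Positive characteristic}\label{charp}

\begin{proposition}
Let $\kk$ be algebraically closed of characteristic $p$, and let $2\leq m<p$. There is a vector bundle on a smooth projective variety $X$ such that $\LL j^*j_*\cO_X$ is not formal for the $m$-th neighbourhood of the zero section.
\end{proposition}

\begin{proof}
By \cite[Proposition 15]{Se}, there is an \'etale cyclic cover $f\colon\widetilde X\to X$ of degree $p$, where $\widetilde X$ is a smooth complete intersection of dimension greater than $p$. Put $\cI=f_*\cO_{\widetilde X}$ and $B=\Sym\cI/\rS^{>m}\cI$. The bundle $\cI$ is self-dual, so $\Ext^a(\cI,\cO_X)=\mathrm H^a(\widetilde X,\cO)=0$ for $0<a\leq p$.

Let $N$ be the summand of weight $p$ in $\cB_A(B)$. Its top term is $N_p=\cI^{\otimes p}$, which is a sum of copies of $\cI$. Since $m<p$, its other terms are sums of direct summands of $\cI^{\otimes p}$. Since $m\geq2$, we have $\cH_p(N)=\Lambda^p\cI\simeq\cO_X$.

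Formality would give a morphism $N\to\cO_X[p]$ which is bijective on $\cH_p$. By the vanishing above, it would factor through $N_p[p]$. So $\cO_X$ would be a direct summand of a sum of copies of $\cI$. This is impossible, because every composite $\cO_X\to\cI\to\cO_X$ is a multiple of $\mathrm{tr}(1)=p=0$.
\end{proof}

\end{document}
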